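\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Conjecture}[Lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
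\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}

\title{Frobenius traces of Drinfeld modules and Stepanov's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

This paper deals with the two Lang--Trotter problems for Drinfeld modules:
counting the primes at which the Frobenius endomorphism has a given trace, and
counting those at which it generates a given field. We improve the known upper
bounds in both problems.

We begin with some notation. Let $\FF_q$ be a finite field, and put
$A=\FF_q[\theta]$ and $K=\FF_q(\theta)$. We fix a Drinfeld $A$-module $\phi$
over $K$ of rank $r\geq2$, given by
$$\phi_\theta=\theta+g_1\tau+\cdots+g_r\tau^r,$$
where $\tau$ is the $q$-th power map. Replacing $\phi$ by an isomorphic module,
we suppose that the $g_i$ lie in $A$, and we write $\Delta=g_r$. {\em We assume
throughout that $\End_{\overline K}(\phi)=A$.} A {\em prime} is a monic
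irreducible element of $A$; it is {\em good} if it does not divide $\Delta$.
If $\fp$ is a good prime of degree $d$, the Frobenius endomorphism
$\pi_\fp=\tau^d$ of the reduction of $\phi$ has a characteristic polynomial
$$P_\fp(X)=X^r-a_{1,\fp}X^{r-1}+\cdots+(-1)^ra_{r,\fp}\in A[X].$$
For $a\in A$, let $\Pi_a(d)$ be the number of good primes $\fp$ of degree $d$
with $a_{1,\fp}=a$. Since the trace $a_{1,\fp}$ has degree at most $d/r$, one is
led to the following conjecture \cite[\S 1.5]{Zy}.

\begin{Conjecture}\label{conj}
For every $a\in A$, one has $\Pi_a(d)\ll q^{(1-1/r)d}/d$.
\end{Conjecture}

The model is the conjecture of Lang and Trotter \cite{LT} for elliptic curves
over $\mathbb{Q}$. There, Murty, Murty and Saradha \cite{MMS} obtained the
exponent $4/5$ under the generalized Riemann hypothesis, the expected exponent
being $1/2$.

For Drinfeld modules, the natural tool is the effective Chebotarev theorem.
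Applying it to division fields, David \cite{Da} proved a bound with exponent
$1-1/(2r^2+4r)$. In rank two, Cojocaru and David \cite{CD} showed that
$\Pi_a(d)\ll q^{4d/5}/d^{1/5}$ uniformly in $a$, and that
$\Pi_0(d)\ll q^{3d/4}$. Zywina \cite[Theorem 1.7]{Zy} then used the Sato--Tate
representation at the infinite place to prove
\begin{equation}\label{zywina}
\Pi_a(d)\ll q^{(1-1/r^2)d},
\end{equation}
with a constant depending on $\phi$ and on $\deg a$. To our knowledge this is the
best published bound. Its exponent reflects the dimension $r^2-1$ of the group in
which the Frobenius elements are distributed.

There is also a more elementary approach. In rank two, the Hasse invariant at a
prime of degree $d$ is congruent to an Eisenstein series which depends only on
$d$ \cite{Ge}. Hence all the supersingular primes of degree $d$ divide one
explicit polynomial, a fact exploited by Cornelissen \cite{Co}. But the degree
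of this polynomial is of the order of $q^d$, so this gives no saving in the
exponent.

We show that the second approach, combined with an auxiliary polynomial, goes
further than (\ref{zywina}). Our main result is the following.

\begin{Theorem}\label{trace}
There is a constant $c$, depending only on $\phi$, such that for all $a\in A$
and all $d\geq1$,
\begin{equation}\label{mainbound}
\Pi_a(d)\leq c\,\frac{q^{(1-\delta)d}}{d^{1-2\delta}},
\end{equation}
where $\delta=1/(r^2-r+2)$. If $r\geq3$ and $a=0$, one can take
$\delta=1/(r^2-r+1)$.
\end{Theorem}

This lowers the exponent of (\ref{zywina}) in every rank $r\geq3$. In rank three,
for example, $8/9$ becomes $7/8$, and $6/7$ if $a=0$. In rank two we get
$q^{3d/4}/\sqrt d$: the exponent is that of (\ref{zywina}), but the bound is
smaller and is uniform in $a$. We do not prove Conjecture \ref{conj}, which
remains open.

The method is much more efficient for the coefficient $a_{r-1,\fp}$, whose
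vanishing characterizes the primes of non-ordinary reduction. Here the saving is
of order $1/r$ instead of $1/r^2$.

\begin{Theorem}\label{hasse}
Suppose that $r\geq3$. For all $a\in A$ and $d\geq 1$, the number of good primes
$\fp$ of degree $d$ with $a_{r-1,\fp}=a$ is bounded by the right-hand side of
(\ref{mainbound}) with $\delta=1/(r+2)$. The number of good primes of degree $d$
at which $\phi$ is not ordinary satisfies the same bound with $\delta=1/(r+1)$.
\end{Theorem}

These two theorems are proved in Section \ref{proofs}. The Frobenius endomorphism
of the $t$-motive \cite{An} of the reduction of $\phi$ is a product of $d$ twists
of one matrix $\Phi(t,x)$, evaluated at a root $x=\xi$ of $\fp$. When we also set
$t=\xi$, one factor becomes singular. As a result, the trace depends on only
$r(r-1)$ coordinates of the product of the other factors, and $a_{r-1,\fp}$ on only
$r$ coordinates. We realize this specialization by substituting for $t$ a very
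high Frobenius twist of $x$, which is locally constant to a very high order.
This makes it possible to use Stepanov's method \cite{St}, in the form developed
by Mit'kin \cite{Mi} and Heath-Brown \cite{HB} for truncated logarithms (see also
\cite{HBK}). The auxiliary polynomial is shown to be non-zero by means of an
optimal {\em multiplicity estimate}, which is the subject of Section \ref{mult}.
The necessary background is gathered in Section \ref{prelim}.

Section \ref{fields} concerns the second problem. In rank two, Cojocaru and David
\cite{CD} bounded the number of primes with a given Frobenius field with the
exponent $4/5$. We obtain $3/4$, as a case of the next statement.

\begin{Theorem}\label{field}
Let $F$ be an extension of $K$ of degree $r$. The number of good primes $\fp$ of
degree $d$ such that $K(\pi_\fp)$ is $K$-isomorphic to $F$ is
$O\bigl(q^{(1-1/(r+2))d}\bigr)$, with a constant depending on $\phi$ and $F$.
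\end{Theorem}

The proof of this theorem is short and uses no auxiliary polynomial. It refines
the arguments of \cite{MMS} and \cite{CD}.

\section{Preliminaries}\label{prelim}

We denote by $k$ an algebraic closure of $\FF_q$, and we put
$\kappa=\max\{1,\deg g_1,\ldots,\deg g_r\}$. The letters $c_1,c_2,\ldots$ denote
positive integers depending only on $\phi$. If $\ell$ is a power of $q$ and $Z$ is
a matrix, $Z^{[\ell]}$ is obtained by raising each entry of $Z$ to the power
$\ell$.

\subsection{Frobenius polynomials and Galois representations.}

The following facts can be found in \cite[Chapter 4]{Pa}. Let $\fp$ be a good
prime of degree $d$. We have $\deg a_{i,\fp}\leq id/r$ and
$a_{r,\fp}\in\FF_q^\times\fp$. For every prime $\fl\neq\fp$, the reduction of
$P_\fp$ modulo $\fl$ is the characteristic polynomial of $\pi_\fp$ on the
$\fl$-torsion. The field $K(\pi_\fp)$ has only one place above the infinite place
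of $K$. Finally, $\fp$ is ordinary if and only if it does not divide
$a_{r-1,\fp}$. For reasons of degree, this means that $a_{r-1,\fp}\neq0$.

We need the following consequence of the adelic open image theorem of Pink and
R\"utsche \cite{PR}.

\begin{Theorem}\label{openimage}
Let $L$ be a finite extension of $K$. For all but finitely many primes $\fl$, the
homomorphism $\Gal(L^{\rm sep}/L)\to\GL_r(A/\fl)$ given by the action on
$\phi[\fl]$ is surjective.
\end{Theorem}

Let us call a prime $\fl$ {\em admissible} if it is good and ordinary, and if the
image of $\Gal(K^{\rm sep}/k(\theta))$ in $\GL_r(A/\fl)$ contains $\SL_r(A/\fl)$.

\begin{Lemma}\label{admissible}
There are admissible primes of every sufficiently large degree.
\end{Lemma}

\begin{proof}
The extension $k(\theta)/K$ is abelian, and $\SL_r(A/\fl)$ is the commutator
subgroup of $\GL_r(A/\fl)$ when $\#(A/\fl)>3$. So the condition on the image holds
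for almost all $\fl$, by Theorem \ref{openimage}. Fix a prime $\fl_0$ for which it
holds. By the Chebotarev theorem \cite[Proposition 6.4.8]{FJ}, for every large $e$
the Frobenius classes of the good primes of degree $e$ cover a coset of
$\SL_r(A/\fl_0)$. Each such coset contains a companion matrix whose
characteristic polynomial has a non-zero coefficient of $X$. Hence some good
prime $\fl$ of degree $e$ has $a_{r-1,\fl}\neq0$.
\end{proof}

\subsection{The matrices $N_m$ and $Y_m$.}

Let $t$ and $x$ be indeterminates, and write $g_i(x)$ for $g_i$ with $\theta$
replaced by $x$. We set
$$\Phi(t,x)=\begin{pmatrix}
0&1&&\\
\vdots&&\ddots&\\
0&&&1\\[2pt]
\dfrac{t-x}{\Delta(x)}&-\dfrac{g_1(x)}{\Delta(x)}&\cdots&-\dfrac{g_{r-1}(x)}{\Delta(x)}
\end{pmatrix}.$$
Its determinant is $\pm(t-x)/\Delta(x)$. The first row of its inverse is
$(t-x)^{-1}(g_1(x),\ldots,g_r(x))$, and the other entries of the inverse are $0$
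or $1$.

Let $U=(0\,|\,I_{r-1})$ be the matrix formed by the first $r-1$ rows of $\Phi$,
and let $V(x)$ be the matrix formed by its last $r-1$ columns. Then
\begin{equation}\label{cut}
\Phi(x,x)=V(x)\,U.
\end{equation}
For $m\geq0$ we define
$$N_m(t,x)=\Phi(t,x^{q^{m-1}})\cdots\Phi(t,x^q)\Phi(t,x),\qquad
Y_m(t,x)=U\,N_m(t,x),$$
with $N_0=I_r$. Thus $Y_m$ has $r-1$ rows and $r$ columns, and
\begin{equation}\label{cocycle}
Y_{m+m'}(t,x)=Y_m(t,x^{q^{m'}})\,N_{m'}(t,x).
\end{equation}

The next lemma is an explicit form of Anderson's relation between a $t$-motive
and its torsion points \cite{An}. In it, $\fl$ is a prime of degree $e$, we put
$\ell=q^e$, and we identify $A/\fl$ with $\FF_\ell$ by means of a root
$\zeta\in k$ of $\fl$.

\begin{Lemma}\label{torsion}
Let $L\supset k$ be an algebraically closed field, and let $\alpha\in L$ satisfy
$\Delta(\alpha)\fl(\alpha)\neq0$. Let $\psi$ be the Drinfeld module over $L$
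obtained by substituting $\alpha$ for $\theta$ in the coefficients of $\phi$.
There is an $\FF_\ell$-linear map $v$ from $\psi[\fl]$ to the space $L^r$ of column
vectors with the following properties.
\begin{enumerate}
\item It sends a basis of $\psi[\fl]$ to an $L$-basis of $L^r$, and
$v(z)^{[\ell]}=N_e(\zeta,\alpha)v(z)$ for all $z\in\psi[\fl]$.
\item The entries of $v(z)$ are separable over $k(\alpha)$, and $v$ commutes with
the absolute Galois group of $k(\alpha)$.
\item If $\alpha\in\FF_{q^d}$, then $v(z^{q^d})=N_d(\zeta,\alpha)v(z)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $\fl(X)/(X-\zeta)=\sum_{i<e}b_iX^i$ with $b_i\in\FF_\ell$. For
$z\in\psi[\fl]$ and $s\geq0$, put
$$\omega_s(z)=\sum_{i<e}b_i\,\psi_{\theta^i}(z)^{q^s}.$$
Since $\psi_\fl(z)=0$ and $\fl$ has its coefficients in $\FF_q$, we have
$\omega_s(\psi_\theta(z))=\zeta\,\omega_s(z)$. So $\omega_s$ is $\FF_\ell$-linear,
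and
$$\zeta\,\omega_s=\alpha^{q^s}\omega_s+g_1(\alpha^{q^s})\,\omega_{s+1}+\cdots
+g_r(\alpha^{q^s})\,\omega_{s+r}.$$
Let $v_s$ be the column with entries $\omega_s,\ldots,\omega_{s+r-1}$, and let
$v=v_0$. The last relation says that $v_{s+1}=\Phi(\zeta,\alpha^{q^s})v_s$, whence
$v_s=N_s(\zeta,\alpha)v$. We also have $v_e(z)=v(z)^{[\ell]}$, and
$v_d(z)=v(z^{q^d})$ if $\alpha\in\FF_{q^d}$. This gives the two formulas, and
point 2 is clear from the definition.

If $v(z)=0$, then all the $\omega_s(z)$ vanish, so that
$\sum_ib_i^{q^{-s}}\psi_{\theta^i}(z)=0$ for $0\leq s<e$. The $e$ polynomials
$\fl(X)/(X-\zeta^{q^{-s}})$ are linearly independent, hence $z=0$. Thus the images
of a basis are linearly independent over $\FF_\ell$. Suppose that they satisfy a
linear relation over $L$, and take a shortest one, with one coefficient equal
to $1$. Raising it to the power $\ell$ and multiplying by
$N_e(\zeta,\alpha)^{-1}$ gives a second relation, which must be the same. So the
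coefficients lie in $\FF_\ell$, a contradiction.
\end{proof}

\begin{Proposition}\label{frob}
Let $\fp$ be a good prime of degree $d$, and let $\xi\in k$ be a root of $\fp$.
The characteristic polynomial of the square matrix $Y_{d-1}(\xi,\xi^q)V(\xi)$ is
$$X^{r-1}-a_{1,\fp}(\xi)X^{r-2}+\cdots+(-1)^{r-1}a_{r-1,\fp}(\xi).$$
\end{Proposition}

\begin{proof}
Apply Lemma \ref{torsion} with $\alpha=\xi$ and any prime $\fl\neq\fp$. By points 1
and 3, the characteristic polynomial of $N_d(\zeta,\xi)$ is
$P_\fp|_{\theta=\zeta}$. As this holds for infinitely many $\zeta$, the
characteristic polynomial of $N_d(t,\xi)$ is $P_\fp|_{\theta=t}$. Now set $t=\xi$
and $W=N_{d-1}(\xi,\xi^q)V(\xi)$. By (\ref{cut}) we have $N_d(\xi,\xi)=WU$, and
$\det(X-WU)=X\det(X-UW)$.
\end{proof}

\subsection{The vectors $\by_m$.}\label{models}

If $Y$ is a matrix with $r-1$ rows and $r$ columns, we write $[Y]$ for the row
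vector of its entries and $\wedge Y$ for the row vector of its $r$ maximal minors.
In Sections \ref{mult} and \ref{proofs}, $w$ denotes any one of the following four
maps, and $n+1$ is the length of the vector $w(Y)$:
$$\begin{array}{lll}
{\rm(a)}\quad& w(Y)=(1,[Y]),\qquad& n=r^2-r;\\
{\rm(b)}& w(Y)=[Y],& n=r^2-r-1;\\
{\rm(c)}& w(Y)=(1,\wedge Y),& n=r;\\
{\rm(d)}& w(Y)=\wedge Y,& n=r-1.
\end{array}$$
In each case the coordinates of $w$ are polynomials over $\FF_q$ of degree at most
$r-1$, and $w(Y)\neq0$ when $Y$ has rank $r-1$. Over an infinite field, no non-zero
homogeneous polynomial vanishes on the image of $w$, because every vector of
length $r$ is of the form $\wedge Y$. Moreover,
\begin{equation}\label{equivariance}
w(\Lambda Yg)=w(Y)\,\varrho'(\Lambda)\,\varrho(g)\qquad
(\Lambda\in\GL_{r-1},\ g\in\GL_r),
\end{equation}
where $\varrho'(\Lambda)$ is an invertible matrix with $\varrho'(I)=I$, and
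$\varrho$ is a representation with $\det\varrho(g)=(\det g)^{r-1}$.

Put $\Theta(t,x)=\Delta(x)\varrho(\Phi(t,x))$. The entries of this matrix are among
$0$, $\pm g_i(x)$ and $\pm(t-x)$, and
\begin{equation}\label{dettheta}
\det\Theta(t,x)=\pm\Delta(x)^{n-r+2}(t-x)^{r-1}.
\end{equation}
We define
$$\Theta_m(t,x)=\Theta(t,x^{q^{m-1}})\cdots\Theta(t,x),\qquad
\by_m(t,x)=w(U)\,\Theta_m(t,x).$$
The vector $\by_m$ has its coordinates in $\FF_q[t,x]$, and it is the product of
$w(Y_m)$ by a power of $\Delta(x)$. We write $\bX=(X_0,\ldots,X_n)$ for a row of
indeterminates.

\section{A multiplicity estimate}\label{mult}

\begin{Proposition}\label{multest}
There is a constant $c_1$ with the following property. Let $m,M\geq0$ and $B\geq1$
be integers. Let $R\in k[x,t,\bX]$ be non-zero, of degree at most $M$ in $x$, and
homogeneous of degree $B$ in $\bX$. If
\begin{equation}\label{relation}
R\bigl(x,x^{q^m},\by_m(x^{q^m},x)\bigr)=0,
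\end{equation}
then $q^m\leq c_1(M+B)B^n$.
\end{Proposition}

The degree of $R$ in $t$ plays no role. The idea of the proof is that, near a root
of an ordinary prime $\fl$, the matrix $Y_m$ approximates to the order $q^m$ an
algebraic matrix of bounded height, built from the $\fl$-torsion of $\phi$.

We use the usual height over $k(x)$. If $\bz=(z_i)$ is a finite family in a finite
extension $E$ of $k(x)$, then
$$\hgt(\bz)=\frac1{[E:k(x)]}\sum_{\nu}\max\{0,\max_i(-\nu(z_i))\},$$
where $\nu$ runs over the normalized discrete valuations of $E$ that are trivial
on $k$. This does not depend on $E$. For matrices we have
$\hgt(ZZ')\leq\hgt(Z)+\hgt(Z')$ and $\hgt(Z^{[\ell]})=\ell\hgt(Z)$. A non-zero
$\rho\in E$ has $[E:k(x)]\hgt(\rho)$ zeros, counted with multiplicity.

\begin{proof}[Proof of Proposition \ref{multest}]
By Lemma \ref{admissible} there is an admissible prime $\fl$, of degree $e$, such
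that $\ell=q^e$ satisfies
\begin{equation}\label{ell}
(r-1)(B+1)<\ell\leq c_2B.
\end{equation}
Let $\zeta$ be a root of $\fl$, and let $x_0$ be the root of $\fl$ with
$x_0^{q^m}=\zeta$. Dividing $R$ by a power of $t-\zeta$ does not affect
(\ref{relation}), so we may suppose that $R_0(x,\bX):=R(x,\zeta,\bX)$ is non-zero.
By (\ref{relation}), the polynomial $R(x,t,\by_m(t,x))$ is divisible by
$t-x^{q^m}$. Setting $t=\zeta$ and using $\Delta(x_0)\neq0$, we get
\begin{equation}\label{order}
R_0\bigl(x,w(Y_m(\zeta,x))\bigr)\equiv0\pmod{(x-x_0)^{q^m}}
\end{equation}
in $k[[x-x_0]]$.

\smallskip
{\em Step 1: passing to the limit.} Put
$\Gamma=Y_{e-1}(\zeta,\zeta^q)V(\zeta)$. Since $\fl$ is ordinary, Proposition
\ref{frob} shows that $\Gamma\in\GL_{r-1}(\FF_\ell)$. By (\ref{cut}) and
(\ref{cocycle}) we have $Y_e(\zeta,\zeta)=\Gamma U$. If $m'=m+se$ with $s\geq0$, then
$x^{q^{m'}}-\zeta=(x-x_0)^{q^{m'}}$, and therefore
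$$Y_{m'+e}(\zeta,x)=Y_e(\zeta,x^{q^{m'}})N_{m'}(\zeta,x)\equiv
\Gamma\,Y_{m'}(\zeta,x)\pmod{(x-x_0)^{q^{m'}}}.$$
Hence the limit
$$Z=\lim_{s\to\infty}\Gamma^{-s}\,Y_{m+se}(\zeta,x)$$
exists, has its entries in $\FF_\ell[[x-x_0]]$, and satisfies
\begin{equation}\label{approx}
Z\equiv Y_m(\zeta,x)\pmod{(x-x_0)^{q^m}}.
\end{equation}
Formula (\ref{cocycle}) also gives
$Y_{m'+e}(\zeta,x)=Y_{m'}(\zeta,x)^{[\ell]}N_e(\zeta,x)$. In the limit,
\begin{equation}\label{eqZ}
Z^{[\ell]}N_e(\zeta,x)=\Gamma Z.
\end{equation}
The matrix $Z(x_0)=Y_m(\zeta,x_0)$ has rank $r-1$. Indeed, for $se\geq m$ we have
$\zeta^{q^{se-m}}=x_0$, so that
$$Y_m(\zeta,x_0)\,N_{se-m}(\zeta,\zeta)=Y_{se}(\zeta,\zeta)=\Gamma^sU.$$

\smallskip
{\em Step 2: the conjugates and the height of $Z$.} Let $L$ be an algebraic closure
of $k((x-x_0))$, and apply Lemma \ref{torsion} with $\alpha=x$. Let
$\Omega\in\GL_r(L)$ be the matrix whose columns are the images of a basis of the
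$\fl$-torsion. Then $\Omega^{[\ell]}=N_e(\zeta,x)\Omega$, and the entries of
$\Omega$ are separable over $k(x)$. The conjugates of $\Omega$ over $k(x)$ have the
form $\Omega g$ with $g\in\GL_r(\FF_\ell)$. Since $\fl$ is admissible, every
$g\in\SL_r(\FF_\ell)$ occurs.

By Lang's theorem there is $\Lambda\in\GL_{r-1}(k)$ with
$\Lambda^{[\ell]}=\Gamma\Lambda$. It follows from (\ref{eqZ}) that
$\gamma_0=\Lambda^{-1}Z\Omega$ satisfies $\gamma_0^{[\ell]}=\gamma_0$. So
$Z=\Lambda\gamma_0\Omega^{-1}$, where $\gamma_0$ has its entries in $\FF_\ell$ and
has rank $r-1$. The group $\SL_r(\FF_\ell)$ acts transitively, on the right, on such
matrices. Hence the entries of $Z$ are separable over $k(x)$, and the conjugates of
$Z$ are exactly the matrices
\begin{equation}\label{conjugates}
\Lambda\gamma\Omega^{-1},\qquad
\gamma\in{\rm Mat}_{(r-1)\times r}(\FF_\ell),\quad {\rm rank}\,\gamma=r-1.
\end{equation}
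The matrix $\Phi(\zeta,x^{q^i})^{-1}$ has height at most $\kappa q^i$, so
$N_e(\zeta,x)^{-1}$ has height at most $\kappa(\ell-1)$. From (\ref{eqZ}) we get
$\ell\hgt(Z)\leq\hgt(Z)+\kappa(\ell-1)$, that is, $\hgt(Z)\leq\kappa$.

\smallskip
{\em Step 3: Liouville's inequality.} As $Z(x_0)$ has rank $r-1$, one coordinate of
$w(Z)$ is a unit of $k[[x-x_0]]$. Let $\bz$ be the quotient of $w(Z)$ by this
coordinate, and put
$$E=k(x,\bz)\subset k((x-x_0)),\qquad \rho=R_0(x,\bz)\in E.$$
By (\ref{conjugates}) and (\ref{equivariance}), a conjugate of $\bz$ is determined
by the class of $w(\gamma)$ in $\PP^n(\FF_\ell)$. Hence $[E:k(x)]\leq2\ell^n$. By
the product formula, $\hgt(\bz)\leq\hgt(w(Z))\leq(r-1)\kappa$, so that
$\hgt(\rho)\leq M+(r-1)\kappa B$.

We claim that $\rho\neq0$. Otherwise $R_0(x,w(\Lambda\gamma\Omega^{-1}))=0$ for all
$\gamma$ as in (\ref{conjugates}). Let $\mu(\gamma)$ be a fixed maximal minor of
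$\gamma$. Then
$$\gamma\longmapsto\mu(\gamma)\,R_0\bigl(x,w(\Lambda\gamma\Omega^{-1})\bigr)$$
is a polynomial over $L$, of degree at most $(r-1)(B+1)<\ell$, which vanishes at all
the matrices with entries in $\FF_\ell$. It is therefore zero. Thus $R_0(x,\bX)$
vanishes on the image of $w$ over $L$, and $R_0=0$. This contradiction proves the
claim.

By (\ref{order}) and (\ref{approx}), $\rho$ has a zero of order at least $q^m$ at
the place of $E$ given by its inclusion in $k((x-x_0))$. Consequently
$$q^m\leq[E:k(x)]\hgt(\rho)\leq2\ell^n\bigl(M+(r-1)\kappa B\bigr),$$
and we conclude with (\ref{ell}).
\end{proof}

\section{Proof of Theorems \ref{trace} and \ref{hasse}}\label{proofs}

Let $d,h\geq1$ be integers. Let $H\in k[t,\bX]$ be a non-zero polynomial,
homogeneous of degree $h$ in $\bX$, such that
\begin{equation}\label{degH}
\deg_tH\leq(\kappa+1)hd.
\end{equation}
We denote by $\cS$ the set of good primes $\fp$ of degree $d$ such that
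$$H\bigl(\xi,\by_{d-1}(\xi,\xi^q)\bigr)=0$$
for every root $\xi$ of $\fp$. In this condition, $\by_{d-1}$ may be replaced by
$w(Y_{d-1})$. Both theorems will follow from the next one.

\begin{Theorem}\label{general}
With $\delta=1/(n+2)$, we have
$$\#\cS\leq c\,\frac{(hq^d)^{1-\delta}}{d^{1-2\delta}},$$
where $c$ depends only on $\phi$.
\end{Theorem}

We first control the Taylor expansion of $\by_{d-1}$ with respect to $x$. Let
$\epsilon$ be a new indeterminate. For $j\geq0$ we put
$$G_j(t,\epsilon)=\Theta_j(t,t^q)^{-1}\,\Theta_j(t,t^q+\epsilon),$$
a matrix with entries in $\FF_q(t)[\epsilon]$. It is essential that the bound in the
following lemma does not depend on the degree of the monomial.

\begin{Lemma}\label{taylor}
There is a non-zero $D_j\in\FF_q[t]$, dividing a power of
$\Delta(t)\prod_{i=1}^j(t^{q^i}-t)$, with the following property. For every monomial
in the entries of $G_j$ and every $\nu<q^j$, the coefficient of $\epsilon^\nu$ in
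this monomial, multiplied by $D_j$, is a polynomial in $t$ of degree at most
$c_3(j+1)q^j$.
\end{Lemma}

\begin{proof}
We have $G_j=C_{j-1}\cdots C_1C_0$, where
$$C_i=\Theta_{i+1}(t,t^q)^{-1}\;\Theta\bigl(t,t^{q^{i+1}}+\epsilon^{q^i}\bigr)\;
\Theta_i(t,t^q).$$
The matrix $C_i$ is a polynomial in $\epsilon^{q^i}$ with constant term $I$. Put
$\eta_i=\det\Theta_{i+1}(t,t^q)$. The entries of $\Theta_i(t,t^q)$ have degree at
most $2\kappa q^i$, and those of the middle factor have degree at most
$\kappa q^{i+1}$ in $t$. By Cramer's rule,
$$C_i=I+\frac{\epsilon^{q^i}}{\eta_i}\,C_i',$$
where $C_i'$ has its entries in $\FF_q[t,\epsilon]$, and where $\eta_i$ and $C_i'$
have degree at most $c_3q^i$ in $t$.

A monomial in the entries of $G_j$ is therefore a sum of terms
$$Q\cdot\prod_{i<j}\Bigl(\frac{\epsilon^{q^i}}{\eta_i}\Bigr)^{s_i},\qquad
Q\in\FF_q[t,\epsilon],\quad \deg_tQ\leq c_3\sum_{i<j}s_iq^i.$$
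Only the terms with $\sum s_iq^i<q^j$ contribute to the coefficient of
$\epsilon^\nu$, and for these we have $s_i<q^{j-i}$. So we can take
$D_j=\prod_{i<j}\eta_i^{q^{j-i}}$, which has degree at most $c_3jq^j$. The
assertion on the factors of $D_j$ follows from (\ref{dettheta}).
\end{proof}

We now construct the auxiliary polynomial.

\begin{Lemma}\label{auxiliary}
There is a constant $c_4$ with the following property. Let $B$ be an integer and
$T=q^j$ a power of $q$ such that
$$h\leq B\leq T\leq q^{d-1}\qquad\text{and}\qquad c_4hT<dB^2.$$
Then there is a non-zero $R\in k[x,t,\bX]$, homogeneous of degree $B$ in $\bX$, with
$\deg_xR<dT$ and $\deg_tR<dB$, such that the polynomial
$$f(x)=R\bigl(x,x^{q^{d-1}},\by_{d-1}(x^{q^{d-1}},x)\bigr)$$
is divisible by $\fp(x)^T$ for every $\fp\in\cS$.
\end{Lemma}

\begin{proof}
Put $b(B)=\binom{B+n}{n}$. The polynomial $R$ has $d^2TB\,b(B)$ coefficients, which
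we regard as unknowns. For $0\leq\nu<T$, let $R_\nu(t,\bX)$ be the coefficient of
$\epsilon^\nu$ in
$$D_j(t)\;R\bigl(t^q+\epsilon,\,t,\,\bX G_j(t,\epsilon)\bigr).$$
It depends linearly on $R$. Write $\cV(J,B)$ for the space of polynomials in
$k[t,\bX]$ of degree less than $J$ in $t$ and homogeneous of degree $B$ in $\bX$.
Since $j+1\leq d$ and $B\leq T$, Lemma \ref{taylor} shows that $R_\nu\in\cV(J,B)$
with $J=(q+1+c_3)dT$.

We require every $R_\nu$ to be divisible by $H$. Put $h'=\deg_tH$. The multiples of
$H$ in $\cV(J,B)$ include the space $H\cdot\cV(J-h',B-h)$, so their codimension is
at most
$$h'\,b(B)+J\bigl(b(B)-b(B-h)\bigr)\leq b(B)\Bigl(h'+\frac{Jnh}{B}\Bigr)
\leq c_4\,b(B)\,\frac{hdT}{B}.$$
Here we used $b(B)-b(B-h)\leq h\binom{B+n-1}{n-1}$, then (\ref{degH}) and $B\leq T$.
We thus impose at most $c_4\,b(B)\,hdT^2/B$ homogeneous linear conditions. Since
$c_4hT<dB^2$, this is less than the number of unknowns, and there is a solution
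$R\neq0$.

Let $\xi$ be a root of a prime $\fp\in\cS$. As $\xi$ has degree $d>j$ over $\FF_q$
and $\Delta(\xi)\neq0$, the matrix $\Theta_j(\xi,\xi^q)$ is invertible and
$D_j(\xi)\neq0$. Substitute $x=\xi^q+\epsilon$. Modulo $\epsilon^T$ we have
$x^{q^i}\equiv\xi^{q^{i+1}}$ for all $i\geq j$, and in particular
$x^{q^{d-1}}\equiv\xi$. So only the last $j$ factors of $\Theta_{d-1}$ depend on
$\epsilon$, and
$$\by_{d-1}(x^{q^{d-1}},x)\equiv\by_{d-1}(\xi,\xi^q)\,G_j(\xi,\epsilon)
\pmod{\epsilon^T}.$$
It follows that
$$D_j(\xi)\,f(\xi^q+\epsilon)\equiv
\sum_{\nu<T}R_\nu\bigl(\xi,\by_{d-1}(\xi,\xi^q)\bigr)\,\epsilon^\nu
\pmod{\epsilon^T}.$$
The sum is zero, because $H$ divides each $R_\nu$ and $\fp\in\cS$. Since $\xi^q$
runs over all the roots of $\fp$, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Set
$$\beta=\Bigl(\frac{hq^{d-1}}{2c_1d^2}\Bigr)^{1/(n+2)},\qquad
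B=\lfloor\beta\rfloor.$$
The bound to be proved is $\#\cS\ll hq^d/(d\beta)$. If $\beta<c_4qh$, it follows
from the trivial estimate $\#\cS\leq q^d/d$. We may therefore assume that
$B\geq c_4qh$.

Let $T$ be the largest power of $q$ with $c_4hT<dB^2$. Then
\begin{equation}\label{Tlow}
T\geq\frac{dB^2}{c_4qh}\geq B,
\end{equation}
and
\begin{equation}\label{Tup}
c_1(dT+B)B^n\leq2c_1dTB^n<\frac{2c_1d^2B^{n+2}}{h}\leq q^{d-1}.
\end{equation}
In particular $T\leq q^{d-1}$, and Lemma \ref{auxiliary} provides $R$ and $f$. By
(\ref{Tup}) and Proposition \ref{multest}, applied with $m=d-1$ and $M=dT$, the
polynomial $f$ is not zero.

The coordinates of $\by_{d-1}(x^{q^{d-1}},x)$ have degree at most
$(d-1)\kappa q^{d-1}$, so that $\deg f\leq(\kappa+2)dBq^{d-1}$. On the other hand,
$\deg f\geq dT\,\#\cS$. With (\ref{Tlow}) we obtain
$$\#\cS\leq(\kappa+2)\frac{Bq^{d-1}}{T}\leq(\kappa+2)\,c_4\,\frac{hq^d}{dB}.$$
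As $B\geq\beta/2$, this is the required bound.
\end{proof}

\begin{proof}[Proof of Theorems \ref{trace} and \ref{hasse}]
We may assume that $\deg a<d$, since otherwise there is no prime to count. By
Proposition \ref{frob}, the equality $a_{1,\fp}=a$ implies that
\begin{equation}\label{formtrace}
\Delta(t)\bigl(\tr(YV(t))-a(t)\bigr)
\end{equation}
vanishes at $t=\xi$, $Y=Y_{d-1}(\xi,\xi^q)$, for every root $\xi$ of $\fp$. The
expression (\ref{formtrace}) is a linear form in $w(Y)$ for the map (a) of Section
\ref{models}, and also for the map (b) if $a=0$. It is non-zero because the first
$r-1$ rows of $V$ form the identity matrix. Its coefficients are polynomials in $t$
of degree at most $\kappa+d$. Theorem \ref{general} with $h=1$ now gives Theorem
\ref{trace}.

In the same way, $a_{r-1,\fp}=a$ implies the vanishing of
$$\Delta(t)\bigl(\det(YV(t))-a(t)\bigr).$$
By the Cauchy--Binet formula, this is a non-zero linear form in $w(Y)$ for the map
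(c), and also for the map (d) if $a=0$. Its coefficients are again polynomials of
degree at most $\kappa+d$. This gives Theorem \ref{hasse}, the non-ordinary primes
being those with $a_{r-1,\fp}=0$.
\end{proof}

Theorem \ref{general} also applies to sets of traces, and to congruences modulo the
varying prime $\fp$ itself.

\begin{Corollary}
Let $\delta=1/(r^2-r+2)$.
\begin{enumerate}
\item For every subset of $A$ with $h\geq1$ elements, the number of good primes of
degree $d$ whose trace lies in this subset is
$O\bigl((hq^d)^{1-\delta}/d^{1-2\delta}\bigr)$, with a constant depending only on
$\phi$.
\item For every non-zero $Q\in A[T_1,\ldots,T_{r-1}]$, the number of good primes
$\fp$ of degree $d$ such that
$$Q(a_{1,\fp},\ldots,a_{r-1,\fp})\equiv0\pmod\fp$$
is $O\bigl(q^{(1-\delta)d}/d^{1-2\delta}\bigr)$, with a constant depending on $\phi$
and $Q$.
\end{enumerate}
\end{Corollary}

\begin{proof}
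We use the map (a). For point 1, discard the elements of degree at least $d$, and
take for $H$ the product of the corresponding forms (\ref{formtrace}). For point 2,
substitute in $Q$ the variable $t$ for $\theta$, and the trace of the $i$-th exterior
power of $YV(t)$ for $T_i$. The result is non-zero, because $YV(t)$ is an arbitrary
square matrix of size $r-1$. Multiplying it by a power of $\Delta(t)$ and making it
homogeneous, we get a polynomial $H$ which does not depend on $d$ and satisfies
(\ref{degH}) for large $d$. We conclude by Proposition \ref{frob} and Theorem
\ref{general}.
\end{proof}

\section{Frobenius fields}\label{fields}

We prove Theorem \ref{field}. As in \cite{CD}, we combine a division field of $\phi$
with a ray class field of $F$, and as in \cite{MMS} we reduce to a Borel subgroup.
The gain comes from the observation that the relevant Frobenius elements then lie
in a subgroup with a large normalizer. In this section, implied constants depend
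on $\phi$ and $F$.

For a finite separable extension $E/F$, let $\fd(E)$ be the degree over $\FF_q$ of
its different, divided by $[E:F]$. This quantity does not increase on passing to a
subextension, and $\fd(EE')\leq\fd(E)+\fd(E')$. We use Gardeyn's bound \cite{Ga} on
the ramification of division fields, in the form
\begin{equation}\label{gardeyn}
\fd\bigl(F(\phi[\fl])\bigr)\ll\deg\fl.
\end{equation}

\begin{proof}[Proof of Theorem \ref{field}]
We may assume that $d$ is large, and that $F$ has only one place $\infty$ above the
infinite place of $K$. Let $\cO$ be the integral closure of $A$ in $F$. Its unit
group is finite, of order $s$ say.

By the Chebotarev theorem, there is a prime $\fl$ of degree
$d/((r-1)(r+2))+O(1)$ which splits completely in the largest separable subextension
of $F/K$. With $\ell=\#(A/\fl)$ we have
\begin{equation}\label{sizel}
\ell^{r-1}\asymp q^{d/(r+2)}.
\end{equation}
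All the primes of $\cO$ above $\fl$ have residue field $A/\fl$. Let $\fm$ be their
product. There are ring homomorphisms $\lambda_1,\ldots,\lambda_r:\cO/\fm\to A/\fl$
such that the characteristic polynomial over $A$ of any $u\in\cO$ reduces to
$\prod_i(X-\lambda_i(u))$ modulo $\fl$.

Let $F_\fm$ be the ray class field of $\cO$ modulo $\fm$. It is abelian over $F$,
unramified outside $\fm$, tamely ramified at $\fm$, and completely split at
$\infty$. By the Artin map, $(\cO/\fm)^\times/\cO^\times$ is a subgroup of
$\Gal(F_\fm/F)$, whose index is the class number of $\cO$. The $\lambda_i^s$ are
characters of this subgroup. Put $E=F_\fm(\phi[\fl])$ and
$$\cG=\Gal(E/F)\subset\GL_r(A/\fl)\times\Gal(F_\fm/F).$$
By Theorem \ref{openimage}, the commutator subgroup of $\cG$ is
$S=\SL_r(A/\fl)\times\{1\}$. Let $\cG'$ be the subgroup of the pairs $(g,u)\in\cG$
with $u\in(\cO/\fm)^\times/\cO^\times$, and let
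$$\cH=\bigl\{(g,u)\in\cG'\ :\ g\text{ is upper triangular and }
g_{ii}^s=\lambda_i(u)^s\text{ for }1\leq i<r\bigr\}.$$
This is a subgroup. No condition is imposed on $g_{rr}$, so $\cH S=\cG'$. As $\cH$
contains the unipotent upper triangular elements of $S$, we get
$$[\cG:\cH]\ll[S:S\cap\cH]\leq\ell^{(r-1)(r+2)/2}\ll q^{d/2}.$$

Let $E_0$ be the fixed field of $\cH$. All the torsion points of $\phi$ lie in one
finite extension of $\FF_q((1/\theta))$, namely the one generated by the period
lattice. Hence $E$ has a place of bounded degree above $\infty$, and the constant
field of $E_0$ has bounded degree over $\FF_q$. By (\ref{gardeyn}) and the tameness
of $F_\fm/F$, we have $\fd(E_0)\ll d$. By the Hurwitz formula, the genus of $E_0$ is
$O(dq^{d/2})$. Weil's bound then shows that $E_0$ has $O(q^d)$ places with residue
field $\FF_{q^d}$.

Now let $\fp$ be a good prime of degree $d$ with $K(\pi_\fp)\cong F$, and let
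$\pi\in\cO$ be the image of $\pi_\fp$. The norm of $\pi$ generates $\fp A$, so
$\fP=\pi\cO$ is a prime with residue field $\FF_{q^d}$. It is unramified in $E$,
since $\fp\neq\fl$. A Frobenius element at $\fP$ is a pair $(g,u)$, where $u$ is the
class of $\pi$ and $g$ has characteristic polynomial $\prod_i(X-\lambda_i(\pi))$.
Conjugating by $S$, we find a Frobenius element $\sigma$ in $\cH$.

The diagonal elements $z$ of $S$ normalize $\cH$, so $\sigma$ fixes all the cosets
$\cH z$. There are at least $((\ell-1)/s)^{r-1}$ such cosets, and each of them gives
a place of $E_0$ above $\fP$ with residue field $\FF_{q^d}$. The number of primes
$\fp$ is therefore $O(q^d/\ell^{r-1})$, and the theorem follows from (\ref{sizel}).
\end{proof}

\section{Final remarks}

\begin{Remark}
Proposition \ref{multest} is optimal up to the value of $c_1$. The field $k(x)$ has
degree $q^m$ over $k(x^{q^m})$, so a non-zero $R$ satisfying (\ref{relation}) exists
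as soon as $(M+1)\binom{B+n}{n}>q^m$. The exponents in Theorems \ref{trace} and
\ref{hasse} cannot, therefore, be lowered by sharpening this estimate. A proof of
Conjecture \ref{conj} would require a different auxiliary construction.
\end{Remark}

\begin{Remark}
In Sections \ref{mult} and \ref{proofs}, the hypothesis $\End_{\overline K}(\phi)=A$
is used only through Lemma \ref{admissible}. It cannot be removed. If $\phi$ has
rank two and has complex multiplication by a separable quadratic extension of $K$,
then $a_{1,\fp}=0$ for almost all the primes that are inert in this extension.
\end{Remark}

\end{document}
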